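\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\t{\mathbf{t}}

\title{Hirzebruch class and the graph of a $\C^*$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weber's limit formula for the localized
Hirzebruch class which does not need the Bia\l ynicki-Birula theorem.
\end{abstract}

\maketitle

Let the torus $\T=\C^*$ act on a smooth complete variety $B$, and let
$X\to B$ be an equivariant map from a possibly singular variety. Weber
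\cite{We2} showed that the equivariant Hirzebruch class of this map,
localized at a fixed component $F$, converges to the ordinary Hirzebruch
class of the part of $X$ attracted to $F$. His proof, and its
simplification by Feh\'er, Rim\'anyi and Weber \cite{FRW}, compute the
two sides separately. The geometric side is supplied by the theorem of
Bia\l ynicki-Birula that the attracting sets in a smooth variety are
affine bundles. In this note we prove the full statement, Theorem
\ref{main}, without that theorem and without any description of
attracting sets. We multiply $X$ by $\T$, which turns it into a trivial
family of orbits. After cutting the family into pieces and compactifying
them, only one term of the localization formula for each piece survives
in the limit. It comes from the starting points of the orbits, and it is
already the class we want.

\tableofcontents

\section{Localization at the fixed points}

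Varieties are complex, separated and possibly reducible, and cohomology
has real coefficients. Let $\t\in H^2_\T(pt)$ be the first Chern class of
the character of weight one, and let $\hat H^*_\T=\prod_k H^k_\T$. If $W$
is a smooth complete $\T$-variety, then each component $Z$ of $W^\T$ is
smooth and its normal bundle $\nu_Z$ has no weight zero. Hence the Euler
class $eu^\T(\nu_Z)$ is invertible in
$\hat H^*_\T(Z)[\t^{-1}]=H^*(Z)((\t))$. Let $i_Z:Z\to W$ be the inclusion.

\begin{theorem}[Atiyah--Bott {\cite[\S3]{AB}}, Berline--Vergne \cite{BV}]
For $\alpha\in\hat H^*_\T(W)$ we have
\begin{equation}
\alpha=\sum_Z i_{Z*}\frac{\alpha_{|Z}}{eu^\T(\nu_Z)}
\quad\text{in }\hat H^*_\T(W)[\t^{-1}]\,.
\end{equation}
\end{theorem}

Throughout, $B$ is a smooth complete $\T$-variety and $F$ is a component
of $B^\T$. Given an equivariant map $g:W\to B$, apply $g_*$ to this
equality and restrict to $F$. Since $i_F^*i_{F*}$ is multiplication by
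$eu^\T(\nu_F)$, we get
\begin{equation}\label{loc}
\frac{(g_*\alpha)_{|F}}{eu^\T(\nu_F)}
=\sum_{g(Z)\subset F}(g:Z\to F)_*\,\frac{\alpha_{|Z}}{eu^\T(\nu_Z)}\,.
\end{equation}
On the right we have the ordinary Gysin maps, extended linearly over
$\R((\t))$.

\section{Hirzebruch class of a map}

Put
\begin{equation}
\varphi(u)=\frac{e^u+y}{e^u-1}\,,\qquad
\psi(u)=1-\frac1{\varphi(u)}=\frac{1+y}{e^u+y}\,.
\end{equation}
For a smooth $\T$-variety $W$, the Hirzebruch class $td^\T_y(W)$ is the
multiplicative class of the tangent bundle given by the power series
$u\,\varphi(u)$. Its extension to singular varieties is due to Brasselet,
Sch\"urmann and Yokura \cite{BSY}, and in the equivariant case to Weber
\cite{We1}. It attaches to each equivariant map $f:X\to B$ a class
$td^\T_y(f:X\to B)\in\hat H^*_\T(B)[y]$ with two properties:
\begin{itemize}
\item[(A)] it is additive when $X$ is cut into an invariant open set and
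its complement;
\item[(N)] it equals $f_*td^\T_y(X)$ when $X$ is smooth and complete.
\end{itemize}
The non-equivariant class $td_y$ satisfies the same conditions with the
action omitted. These conditions define the class, thanks to equivariant
resolution of singularities.

\begin{theorem}[\cite{BM}, {\cite[Chapter 3]{Kol}}]\label{res}
Let $U$ be a smooth invariant dense open subset of a complete
$\T$-variety $\Gamma$. There exist a smooth complete $\T$-variety $W$ and
an equivariant birational morphism $W\to\Gamma$, which is an isomorphism
over $U$, such that $W\setminus U$ is a simple normal crossing divisor.
\end{theorem}

Indeed, a smooth $\T$-variety has an equivariant completion
\cite[Theorem 3]{Su}, so induction on dimension gives the usual
uniqueness principle:
\begin{itemize}
\item[(U)] an additive invariant of equivariant maps $X\to B$ is
determined by its values for $X$ smooth and complete.
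\end{itemize}

\section{The main result}

For $b\in B$ let $r(b)=\lim_{s\to0}s\cdot b\in B^\T$, and let
$B_F^+=r^{-1}(F)$. The localized Hirzebruch class of an equivariant map is
\begin{equation}
L_F(f:X\to B)=\frac{td^\T_y(f:X\to B)_{|F}}{eu^\T(\nu_F)}
\in H^*(F)((\t))[y]\,.
\end{equation}

Let $\cR$ be the ring of real rational functions of $\theta$ which have
no pole in $[0,\infty)\setminus\{1\}$. We embed it in $\R((\t))$ by
$\theta=e^\t$. Call an element of $H^*(Z)((\t))$ \emph{regular} if it
lies in $H^*(Z)\otimes\cR$. A regular class can be evaluated at every
real $\t\neq0$, and its limit for $\t\to-\infty$ is its value at
$\theta=0$. Sums, products and the Gysin maps in \eqref{loc} preserve
regularity and commute with this limit.

\begin{theorem}[{\cite[Theorems 10 and 19]{We2}}]\label{main}
Let $f:X\to B$ be any equivariant map. The coefficient of each power of
$y$ in $L_F(f:X\to B)$ is regular, and
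\begin{equation}\label{formula}
\lim_{\t\to-\infty}L_F(f:X\to B)
=td_y\big(r\circ f:f^{-1}(B_F^+)\to F\big)\in H^*(F)[y]\,.
\end{equation}
In particular, for an invariant subvariety $X\subset B$ the limit is
$td_y(X\cap B_F^+\to F)$.
\end{theorem}

The right side is usually read with the knowledge that $B_F^+$ is locally
closed and that $r$ is a morphism on it \cite{BB}. Even this can be
dispensed with. In \S\ref{general} we cut $f^{-1}(B_F^+)$ into locally
closed pieces on which $r\circ f$ is a morphism, and additivity then
defines the class.

\begin{remark}
The proof in \cite{We2} reduces \eqref{formula} to smooth complete $X$.
At each component $Z\subset X^\T$, with $n^+(Z)$ positive normal weights,
both sides are found to be $(-y)^{n^+(Z)}td_y(Z)$. For the right side
this rests on \cite[Theorem 4.3]{BB}, according to which $X_Z^+\to Z$ is
a Zariski locally trivial bundle with fiber $\C^{n^+(Z)}$. The shorter
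account in \cite[Theorem 4.2]{FRW}, written in $K$-theory for an isolated
fixed point, rests on the same theorem; see also \cite[\S4]{Kon} for the
$K$-theoretic setting. Like those proofs, ours uses resolution and
localization. The simplification lies in the prerequisites: the theorem
of Bia\l ynicki-Birula gives way to one linear relation among weights,
formula \eqref{balance}.

Several ingredients are borrowed. Letting the torus parameter tend to an
end of $\C^*$ in a fixed point formula goes back to \cite{AH,Kos}. Lemma
\ref{complement} is a form of the known logarithmic formula, see
\cite[\S5]{We1}. The closure of the graph of a flow is a familiar tool,
used for other purposes in \cite{HL,DG}.
\end{remark}

The coefficients of a polynomial in $y$ are linear combinations of its
values at finitely many positive numbers. It is therefore enough to prove
Theorem \ref{main} when \emph{$y$ is a fixed positive real number}, and
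we assume this until the proof is complete. Now $1/\varphi$ and $\psi$
are power series, and we may divide by $1+y$.

\section{Two properties of the series $\varphi$ and $\psi$}

\begin{lemma}\label{complement}
Let $g:W\to B$ be an equivariant map with $W$ smooth and complete. Let
$U\subset W$ be the complement of finitely many smooth invariant divisors
$D_i$ which meet transversally, and let $d_i=c_1^\T(\cO(D_i))$. Then
\begin{equation}
td^\T_y(g:U\to B)=g_*\Big(td^\T_y(W)\prod_i\psi(d_i)\Big)\,.
\end{equation}
The same holds non-equivariantly.
\end{lemma}

\begin{proof}
The intersection $D_J=\bigcap_{i\in J}D_i$ has normal bundle
$\bigoplus_{i\in J}\cO(D_i)$ and fundamental class $\prod_{i\in J}d_i$.
By the projection formula, $td^\T_y(D_J)$ pushes forward to
$td^\T_y(W)\prod_{i\in J}1/\varphi(d_i)$. Sum over $J$ with the signs
$(-1)^{|J|}$ and use (A) and (N).
\end{proof}

\begin{lemma}\label{limits}
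Let $Z$ be a smooth complete variety with trivial action, and let
$u=x+w\t$ with $x\in H^2(Z)$ and $w\in\Z$.
\begin{itemize}
\item[(a)] If $w\ne0$, then $\varphi(u)$ is regular. Its limit is $-y$
for $w>0$ and $1$ for $w<0$.
\item[(b)] The class $\psi(u)$ is regular. Its limit is $0$ for $w<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Substitute $e^u=\theta^we^x$, and for $w<0$ multiply the numerator and
the denominator by $\theta^{|w|}$. Both are then polynomials in $\theta$.
Modulo the nilpotent $x$, the denominator is $\pm(\theta^{|w|}-1)$ in
(a), and $\theta^w+y$ or $1+y\theta^{|w|}$ in (b). These are units of
$\cR$. Now set $\theta=0$.
\end{proof}

\section{The limit for a family of orbits}

Let $\T$ act on $\P^1=\T\cup\{0,\infty\}$ by multiplication.

\begin{proposition}\label{family}
Let $Y$ be a smooth irreducible affine variety with trivial action. Let
$g:Y\times\P^1\to B$ be an equivariant map and put $g_0=g(-,0)$. Then
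$L_F(g:Y\times\T\to B)$ is regular, and its limit is
\begin{equation}
-(1+y)\,td_y(g_0:Y\to F)
\end{equation}
if $g_0(Y)\subset F$, and zero otherwise.
\end{proposition}

\begin{proof}
\emph{Compactification.} Embed $Y$ as a closed subset of
$\P^N\setminus H$, where $H$ is a hyperplane and $\T$ acts trivially on
$\P^N$. Apply Theorem \ref{res} to the graph of $g$ and its closure in
$\P^N\times\P^1\times B$. We obtain a smooth complete
$W\supset Y\times\P^1$ with equivariant maps $g:W\to B$ and $p:W\to\P^N$.
The graph is closed over $\P^N\setminus H$, so the complement of
$Y\times\P^1$ in $W$ is $p^{-1}(H)$. Thus its components $D_1,\dots,D_n$
satisfy
\begin{equation}\label{pullback}
p^*H=m_1D_1+\dots+m_nD_n\quad\text{with all }m_i>0\,.
\end{equation}
Let $D_0$ and $D_\infty$ be the closures of $Y\times\{0\}$ and
$Y\times\{\infty\}$. They are components of $W^\T$, hence smooth and
disjoint. For $I=\{0,1,\dots,n,\infty\}$ we have
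$Y\times\T=W\setminus\bigcup_{i\in I}D_i$.

\smallskip
\emph{Weights.} Let $w_i(Z)$ be the weight of $\cO(D_i)$ along a
component $Z\subset W^\T$. If $Z\not\subset D_i$, then $w_i(Z)=0$,
because the canonical section of $\cO(D_i)$ is invariant and is nonzero
somewhere on $Z$. If $Z\subset D_i$, then $w_i(Z)\neq0$, because
$\cO(D_i)_{|Z}$ is a quotient of $\nu_Z$. We have $w_0(D_0)=1$ and
$w_\infty(D_\infty)=-1$. At a point of $D_0$ or $D_\infty$ the conormal
lines of the other divisors have weight zero, so the whole family
$\{D_i\}_{i\in I}$ is transversal.

We claim that \emph{for each $Z\neq D_0$ some $w_i(Z)$ is negative}. For
$Z=D_\infty$ we have just seen it. Any other $Z$ misses $Y\times\P^1$, so
it lies in some $D_j$ with $1\le j\le n$, and $w_j(Z)\neq0$. The local
equations of $p^*H$ are invariant functions, so \eqref{pullback} gives
\begin{equation}\label{balance}
m_1w_1(Z)+\dots+m_nw_n(Z)=0\,.
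\end{equation}
One of these terms is nonzero, hence one of them is negative.

\smallskip
\emph{Localization.} By Lemma \ref{complement} and formula \eqref{loc},
the class $L_F(g:Y\times\T\to B)$ is the sum, over $Z$ with
$g(Z)\subset F$, of the push-forwards of
\begin{equation}\label{term}
td_y(Z)\,\prod_k\varphi(u_k)\,\prod_{i\in I}\psi(d_{i|Z})\,,
\end{equation}
where the $u_k$ are the equivariant Chern roots of $\nu_Z$. (The roots
live on a flag bundle over $Z$ with trivial action. Its cohomology
contains $H^*(Z)$ as a direct summand, so regularity and limits can be
checked there.) By Lemma \ref{limits} every factor is regular. If
$Z\ne D_0$, then by the claim one of the factors tends to zero.

For $Z=D_0$ the only root is $d_0$, which has weight one, and the other
$d_i$ have weight zero. Since $\varphi\psi=\varphi-1$, the class
\eqref{term} equals
\begin{equation}
\big(\varphi(d_{0|D_0})-1\big)\cdot td_y(D_0)\prod_{i\neq0}\psi(d_{i|D_0})\,.
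\end{equation}
The first factor tends to $-(1+y)$, and the rest does not depend on $\t$.
This term occurs in the sum exactly when $g_0(Y)\subset F$. In that case
the rest pushes forward to $td_y(g_0:Y\to F)$, by Lemma \ref{complement}
applied to $Y\times\{0\}\subset D_0$.
\end{proof}

\section{The limit for an arbitrary map}\label{general}

\begin{proof}[Proof of Theorem \ref{main}]
Give $X\times\T$ the diagonal action and map it to $B$ by
$(x,s)\mapsto f(x)$. Then
\begin{equation}\label{product}
td^\T_y(X\times\T\to B)=-(1+y)\,td^\T_y(f:X\to B)\,.
\end{equation}
Indeed, both sides are additive in $X$, so by (U) we may take $X$ smooth
and complete. Then $X\times\T$ is $X\times\P^1$ with two copies of $X$
removed, and
$\int_{\P^1}td^\T_y(\P^1)-2=\varphi(\t)+\varphi(-\t)-2=-(1+y)$.

Let $X_{\rm triv}$ denote $X$ with the trivial action. The equivariant
isomorphism $X_{\rm triv}\times\T\to X\times\T$,
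$(x,s)\mapsto(s\cdot x,s)$, turns the map on the left of \eqref{product}
into
\begin{equation}
g:X_{\rm triv}\times\T\to B\,,\qquad g(x,s)=s\cdot f(x)\,.
\end{equation}

Take a nonempty smooth irreducible open set $Y\subset X_{\rm triv}$.
Since $B$ is complete, the rational map $g:Y\times\P^1\dashrightarrow B$
is defined outside a closed set of codimension at least two. That set has
dimension less than $\dim Y$, so its projection to $Y$ is not dense.
After shrinking, $Y$ is affine and $g$ extends to $Y\times\P^1$. By
continuity the extension is equivariant and $g_0=r\circ f_{|Y}$.
Repeating this with $X_{\rm triv}\setminus Y$, we cut $X_{\rm triv}$ into
finitely many such pieces $Y$. By \eqref{product} and additivity,
\begin{equation}\label{sum}
-(1+y)\,L_F(f:X\to B)=\sum_Y L_F(g:Y\times\T\to B)\,.
\end{equation}

Each $g_0(Y)$ is a connected subset of $B^\T$. Therefore $f^{-1}(B_F^+)$
is the disjoint union of the pieces with $g_0(Y)\subset F$. By
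Proposition \ref{family} the right side of \eqref{sum} is regular, and
its limit is
\begin{equation}
-(1+y)\!\!\sum_{g_0(Y)\subset F}\!\!td_y(r\circ f:Y\to F)
=-(1+y)\,td_y\big(r\circ f:f^{-1}(B_F^+)\to F\big)\,.
\end{equation}
It remains to divide by $-(1+y)$.
\end{proof}

\begin{example}
Let $X=\C^*\subset B=\P^1$ and $F=\{0\}$. One piece $Y=\C^*$ suffices,
with $g(x,s)=sx$. For $W$ we can take $\P^1\times\P^1$ blown up at
$(0,\infty)$ and $(\infty,0)$. Two fixed components lie over $F$. One is
$D_0$, and the other is the node of the fiber $x=0$, where two boundary
curves cross with weights $1$ and $-1$. Their contributions to
\eqref{sum} are
\begin{equation}
-(1+y)\cdot\frac{1+y}{\theta-1}
=\frac{(1+y)^2}{(1-\theta)^2}-\frac{(1+y)^2\,\theta}{(1-\theta)^2}\,.
\end{equation}
At $\theta=0$ the node drops out, and $D_0$ gives
$(1+y)^2=-(1+y)\chi_y(\C^*)$.
\end{example}

\section{A consequence for the plus-decomposition}

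For $f=id_B$ the localized class is $td_y(F)\prod_k\varphi(u_k)$, where
the $u_k$ are the Chern roots of $\nu_F$. Theorem \ref{main} and Lemma
\ref{limits}(a) now yield the identity which the earlier proofs took from
\cite{BB} as their starting point.

\begin{corollary}
If $\nu_F$ has $n^+(F)$ positive weights, then
\begin{equation}
td_y(r:B_F^+\to F)=(-y)^{n^+(F)}\,td_y(F)\,.
\end{equation}
Integrating and summing over $F$ gives
$\chi_y(B)=\sum_F(-y)^{n^+(F)}\chi_y(F)$.
\end{corollary}

\end{document}
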